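\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\rad}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Rad}[1]{\Big|\!\Big|\!\Big|#1\Big|\!\Big|\!\Big|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

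\begin{document}
\title[A short proof of the local $Tb$ theorem]
{A short proof of the vector-valued local non-homogeneous $Tb$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local non-homogeneous $Tb$ theorem of Hyt\"onen and V\"ah\"akangas for singular integrals with operator-valued kernel on UMD function lattices. The operator is written as a paraproduct plus a series of remainders, and one three-term identity shows that the remainders decay geometrically on average. There are no good and bad cubes, no surgery on nearby cubes, and no absorption of the operator norm. No earlier $T1$ or $Tb$ theorem is used. The lattice assumption enters only through the Rademacher maximal function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background and motivation}
A local $Tb$ theorem bounds a singular integral in terms of its action on one testing function per cube. Christ \cite{Christ} proved the first such result for doubling measures, and Nazarov, Treil and Volberg \cite{NTV} obtained one for measures of polynomial growth. Building on Hyt\"onen's global theorem \cite{Hyt}, Hyt\"onen and V\"ah\"akangas \cite{HV} carried the latter result over to vector-valued functions and operator-valued kernels. Our purpose is to prove their theorem by a much shorter argument.

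The proof in \cite{HV} follows the scheme of \cite{NTV,NTV:Tb}. Pairs of cubes from two random dyadic systems are sorted into bad, separated, nested and nearby pairs. The nearby pairs undergo a `surgery' involving a third random system and two small parameters, and the resulting errors are absorbed into the norm of the operator. Variants of this scheme appear in \cite{HM,LV}, and good and bad cubes remain in use in the recent $Tb$ theorems of \cite{FV,MMP}. For the $T1$ theorem, the bad part can be removed by exact averaging \cite{GH,Volberg}. This relies on independence properties that are lost when the martingale differences depend on a stopping time; see \cite[Section~4]{HM}. The proof below does not sort pairs of cubes in this way, and it is shorter than these local arguments already for scalar-valued functions.

\subsection*{Calder\'on--Zygmund operators}
We use the supremum norm on $\R^N$. Cubes are half-open and parallel to the axes, and $\ell(Q)$ is the side length of $Q$. Fix $0<d\le N$ and a compactly supported Borel measure $\mu$ with
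\begin{equation}\label{growth}
\mu(B(x,r))\le r^d,\qquad x\in\R^N,\ r>0.
\end{equation}

Let $(\eps_k)$ be independent random signs on a probability space $\Omega$. The \emph{$\cR$-bound} of a family of operators between two Banach spaces is the least $c$ such that
\[
\Big\|\sum_k\eps_kA_k\xi_k\Big\|_{L^2(\Omega)}\le c\,\Big\|\sum_k\eps_k\xi_k\Big\|_{L^2(\Omega)}
\]
for all finite sequences of vectors $\xi_k$ and of operators $A_k$ from the family.

Let $X$ be a Banach space and $\alpha>0$. A function $K(x,y)\in\cL(X)$, defined for $x\ne y$, is a \emph{Rademacher--Calder\'on--Zygmund kernel} if each of the families
\begin{equation}\label{kernel}
\begin{gathered}
\big\{|x-y|^dK(x,y)\big\},\\
\Big\{\tfrac{|x-y|^{d+\alpha}}{|x-x'|^\alpha}[K(x,y)-K(x',y)],\
\tfrac{|x-y|^{d+\alpha}}{|x-x'|^\alpha}[K(y,x)-K(y,x')]\Big\},
\end{gathered}
\end{equation}
where $0<2|x-x'|\le|x-y|$, has $\cR$-bound at most one. A \emph{scalar Calder\'on--Zygmund kernel} is a complex-valued $K$ for which the numbers in \eqref{kernel} have modulus at most one. An operator $T$ \emph{has kernel} $K$ if
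\begin{equation}\label{action}
Tf(x)=\int K(x,y)f(y)\,d\mu(y)\qquad\text{for a.e. }x\notin\supp f.
\end{equation}

\subsection*{Testing functions}
Fix $\delta\in(0,1)$. An \emph{accretive system} assigns to every cube $Q$ a scalar function $b_Q$ with
\begin{equation}\label{accretive}
b_Q=1_Qb_Q,\qquad |b_Q|\le1,\qquad\Big|\int b_Q\,d\mu\Big|\ge\delta\mu(Q).
\end{equation}
For a scalar function $b$ and a Banach space $Y\subset\cL(X)$, we write $Tb\in L^\infty(\mu;Y)$ if there is a function $Tb$ in this space with $T(b\xi)=(Tb)\xi$ for all $\xi\in X$.

\subsection*{The theorems}
The following statements contain the two main theorems of \cite{HV}. The RMF (Rademacher maximal function) property is recalled in Section~\ref{s:prep}.

\begin{thm}\label{t:scalar}
Let $X$ be a UMD function lattice, let $1<p<\infty$, and let $T\in\cL(L^p(\mu;X))$ be the extension of an operator with a scalar Calder\'on--Zygmund kernel. If there are accretive systems with $\|Tb^1_Q\|_{L^\infty(\mu)}\le B$ and $\|T^*b_Q^2\|_{L^\infty(\mu)}\le B$ for all cubes $Q$, then
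\[
\|T\|_{\cL(L^p(\mu;X))}\le C(N,d,\alpha,\delta,B,p,X).
\]
\end{thm}

\begin{thm}\label{t:main}
Let $X$ be a UMD function lattice or, more generally, a UMD space such that $X$ and $X^*$ have the RMF property. Let $Y\subset\cL(X)$ and $Z\subset\cL(X^*)$ be UMD spaces of cotype $2$ with $\cR$-bounded unit balls. Let $1<p<\infty$, and let $T\in\cL(L^p(\mu;X))$ have a Rademacher--Calder\'on--Zygmund kernel. If there are accretive systems with
\[
\|Tb^1_Q\|_{L^\infty(\mu;Y)}\le B,\qquad\|T^*b^2_Q\|_{L^\infty(\mu;Z)}\le B
\]
for all cubes $Q$, then
\[
\|T\|_{\cL(L^p(\mu;X))}\le C(N,d,\alpha,\delta,B,p,X,Y,Z).
\]
\end{thm}

In \cite{HV}, all of $X$, $Y$ and $Z$ are lattices. The present formulation costs nothing extra, and it allows $X$ to be a reflexive Schatten class \cite{HMP}. As observed in \cite{HV}, Theorem~\ref{t:scalar} also follows, for every UMD space, by combining the three $Tb$ theorems of \cite{NTV,NTV:Tb,Hyt}. That route does not reach Theorem~\ref{t:main}. We prove Theorem~\ref{t:main} directly, quoting only general facts about martingales and Banach spaces.

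\subsection*{The method and its sources}
We expand $f$ and $g$ in adapted martingale differences $\Delta_jf$ and $\Delta'_kg$ over two independent random dyadic systems. After a paraproduct is removed, the part of $\av{Tf,g}$ with $k-j=n\ge0$ decays geometrically in $n$ on average. To see this, we cut $T$ into pieces $T_i$ of scale $2^{-i}$ and separate them halfway between the generations $j$ and $k$. The coarse pieces are almost constant at the scale of $\Delta_k'g$. A fine piece $T_i$ contributes only within distance $2^{-i}$ of the boundaries of the cubes of generation $j$, and this thin random set is independent of $\Delta'_kg$. One further boundary term is controlled by a Cotlar-type inequality. Every boundary layer thus meets an operator whose bound is already known, so nothing has to be absorbed.

Several ingredients are borrowed. The stopping cubes, the adapted martingales and the two random systems are those of \cite{Christ,NTV}, and Lemma~\ref{l:sigma} is a version of an estimate found in \cite{HM,HV}. The telescoping \eqref{telescope} goes back to \cite{BCR}; it was used for local $Tb$ theorems in \cite{AY} and for the non-homogeneous $T1$ theorem in \cite{GH}. Estimating adjacent cubes by the size of the kernel and thin boundaries is an old idea, see \cite{Christ,NTV:Vit}. The use of decoupling, and of cotype on boundary layers, comes from \cite{Hyt,HV}. Lemma~\ref{l:cotlar} follows the doubling-cube argument of \cite{NTV:Cotlar}; for Cotlar inequalities with accretive systems, see \cite{HN,MMT}. Lemma~\ref{l:embed} is a two-system variant of the Carleson embedding in \cite{HMP}. What we believe to be new is the decomposition \eqref{decomposition}, \eqref{three}, which makes these tools sufficient.

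\subsection*{Organization of the paper}
Section~\ref{s:prep} collects the tools, and Section~\ref{s:mart} treats the adapted martingales. In Section~\ref{s:dec} we split the operator into a paraproduct and remainders. After two lemmas in Section~\ref{s:single}, the remainders are estimated in Section~\ref{s:rem} and the paraproduct in Section~\ref{s:para}. Section~\ref{s:syn} completes the proofs.

\section{Preparations}\label{s:prep}

\subsection*{Notation}
We work under the hypotheses of Theorem~\ref{t:main}, and implicit constants depend only on the parameters listed there. Put $q=p/(p-1)$ and $\av{f}_Q=\mu(Q)^{-1}\int_Qf\,d\mu$. The brackets $\av{\cdot,\cdot}$ denote the bilinear duality of $X$ and $X^*$, or of $L^p(\mu;X)$ and $L^q(\mu;X^*)$. Recall that a UMD space is reflexive, has non-trivial type and finite cotype, and has a UMD dual. For these facts, the Kahane--Khintchine inequality and the contraction principle, see \cite{HNVW}.

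We may assume that $\mu\ne0$ and $\alpha\le1$. The theorem is invariant under translations and under passing to $\lambda^{-d}\mu(\lambda\,\cdot)$ and $\lambda^dK(\lambda x,\lambda y)$, so we also assume that
\[
\supp\mu\subset[0,\tfrac12)^N.
\]
By Fubini's theorem, $T^*$ has kernel $K(y,x)^*$. Since $X$ has non-trivial type, taking adjoints preserves $\cR$-boundedness. Hence the hypotheses are symmetric in $T$ and $T^*$, up to constants.

\subsection*{Random dyadic systems}
Let $\omega$ be uniformly distributed in $[0,\frac12)^N$. For $j\ge0$, let $\cD_j$ consist of those cubes $2^{-j}(m+[0,1)^N)-\omega$, $m\in\Z^N$, that have positive measure, and put $\cD=\bigcup_j\cD_j$. Each $\cD_j$ is a finite partition of $\R^N$ up to a null set, and $\cD_0=\{Q_0\}$ with $Q_0\supset\supp\mu$. We write $\hat Q$ for the parent of $Q$, $E_j$ for the conditional expectation on $\cD_j$, and $M$ for the dyadic maximal operator, which is bounded on $L^q(\mu)$. An independent copy $\omega'$ defines $\cD'$, and objects attached to $\cD'$ carry a prime.

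For $j\ge1$ and $m\ge0$, define the boundary layer
\[
U_{j,m}=\bigcup_{Q\in\cD_j}\{x\in Q:\dist(x,\partial Q)\le2^{1-j-m}\}.
\]
Since $\omega$ is uniformly distributed modulo $2^{-j}\Z^N$,
\begin{equation}\label{prob}
\mathbf P_\omega(x\in U_{j,m})\le4N2^{-m},\qquad x\in\R^N.
\end{equation}
By Fubini's theorem, almost surely $\mu(\partial Q)=0$ for all $Q\in\cD\cup\cD'$. We consider only such systems.

\begin{rem}
The testing functions may be taken to depend measurably on the cube, so that the expectations below make sense. Indeed, the set of $b$ with $|b|\le1$ and $\|Tb\|_{L^\infty(\mu;Y)}\le B$ is closed in $L^p(\mu)$, by the continuity of $T$ and weak compactness in $L^2(\mu;Y)$. The admissible pairs $(Q,b)$ therefore form a Borel set with non-empty sections. Such a set has a universally measurable selection by the Jankov--von Neumann theorem \cite[Theorem~18.1]{Kechris}. The same applies to $T^*$.
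\end{rem}

\subsection*{$\cR$-boundedness}
Let $\cT\subset\cL(X)$ be the closed absolutely convex hull of the identity, the families \eqref{kernel}, the unit ball of $Y$, and the adjoints of the operators in the unit ball of $Z$. Finite unions and closed absolutely convex hulls preserve $\cR$-boundedness \cite[Chapter~8]{HNVW}, so $\cR(\cT)\lesssim1$. Put
\[
|A|_\cT=\inf\{\lambda>0:A\in\lambda\cT\}.
\]
This gauge satisfies the triangle inequality for sums and integrals. Measured by it, $K$, $Tb_Q^1$ and $(T^*b_Q^2)^*$ obey the usual scalar estimates.

For a finite sequence $(u_j)$ in $L^p(\mu;X)$, we write
\[
\rad{u_j}_p=\Big\|\sum_j\eps_ju_j\Big\|_{L^p(\Omega\times\R^N;X)},
\]
and we define $\rad{v_j}_q$ likewise in $L^q(\mu;X^*)$. The $\cR$-boundedness of $\cT$, applied at each point, gives
\begin{equation}\label{mult}
\rad{A_ju_j}_p\lesssim\sup_{j,x}|A_j(x)|_\cT\cdot\rad{u_j}_p.
\end{equation}
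Inserting unimodular factors and random signs, and using H\"older's inequality, we also get
\begin{equation}\label{pair}
\sum_j\int|\av{u_j(x),v_j(x)}|\,d\mu(x)\lesssim\rad{u_j}_p\,\rad{v_j}_q.
\end{equation}

\subsection*{Martingale inequalities}
The following hold for every dyadic system, with constants independent of the system and the measure. The UMD property and Bourgain's vector-valued Stein inequality \cite[Theorem~4.2.23]{HNVW} state that
\begin{equation}\label{umd}
\rad{E_jf-E_{j-1}f}_p\lesssim\|f\|_p,\qquad\rad{E_ju_j}_p\lesssim\rad{u_j}_p.
\end{equation}
Next, let $\cH_1,\cH_2,\dots$ be successively finer generations of a dyadic system, and let $u_j$ be constant on the cubes of $\cH_{j+1}$. Choose independent random points $y_H\in H$ with laws $\mu|_H/\mu(H)$. McConnell's decoupling inequality for UMD spaces \cite{McConnell}, in the form of \cite[Theorem~6.1]{Hyt}, gives
\begin{equation}\label{decouple}
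\E_y\Rad{\sum_{H\in\cH_j}1_Hu_j(y_H)}_p\lesssim\rad{u_j}_p.
\end{equation}

Identifying $X$ with $\cL(\C,X)$, define
\[
M_\cR f(x)=\cR(\{\av f_Q:x\in Q\in\cD\}).
\]
The RMF property of $X$ is the estimate
\begin{equation}\label{rmf}
\|M_\cR f\|_{L^p(\mu)}\lesssim\|f\|_p.
\end{equation}
It does not depend on $p\in(1,\infty)$, the measure or the filtration, and every UMD function lattice has it; see \cite{HMP} and \cite[Theorem~5.1]{Kemppainen}. The dual of a UMD function lattice is again one.

\subsection*{Cotype}
If $W$ is a UMD space of cotype $2$, then the cotype inequality and the first estimate in \eqref{umd}, applied to $1_Sh$, give
\begin{equation}\label{cotype2}
\sum_{Q\in\cD,\,Q\subsetneq S}\mu(Q)\|\av h_Q-\av h_{\hat Q}\|_W^2\lesssim\int_S\|h\|_W^2\,d\mu,\qquad S\in\cD.
\end{equation}

Let $X^*$ have cotype $s<\infty$, and fix a finite $t>\max(s,q)$. By \cite[Lemma~3.1]{HVer}, scalar random variables $\rho_j(\omega)$ and vectors $\xi_j\in X^*$ satisfy
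\[
\Big(\E_\omega\Big\|\sum_j\eps_j\rho_j\xi_j\Big\|_{L^2(\Omega;X^*)}^t\Big)^{1/t}
\lesssim\sup_j(\E_\omega|\rho_j|^t)^{1/t}\,\Big\|\sum_j\eps_j\xi_j\Big\|_{L^2(\Omega;X^*)}.
\]
Take $\rho_j=1_{U_{j,m}}(x)$ and $\xi_j=v_j(x)$, use \eqref{prob}, and integrate the $q$th power in $x$. For functions $v_j$, $j\ge1$, that do not depend on $\omega$, we obtain
\begin{equation}\label{layer}
\E_\omega\rad{1_{U_{j,m}}v_j}_q\lesssim2^{-m/t}\rad{v_j}_q.
\end{equation}

\subsection*{Carleson sequences}
We call $(\gamma_Q)_{Q\in\cD}$ a \emph{Carleson sequence} if $\gamma_Q\ge0$ and $\sum_{Q\subset P}\gamma_Q^2\mu(Q)\lesssim\mu(P)$ for all $P\in\cD$. We use Carleson's classical lemma in the following form.

\begin{lem}\label{l:carleson}
Suppose that $\lambda_Q\ge0$, $w\ge0$, and $\sum_{Q\subset P}\lambda_Q\le\int_Pw\,d\mu$ for all $P\in\cD$. Then, for all numbers $\rho_Q\ge0$,
\[
\sum_Q\lambda_Q\rho_Q\le\int\big(\sup_Q\rho_Q1_Q\big)w\,d\mu.
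\]
\end{lem}

\begin{proof}
For $\tau>0$, sum the hypothesis over the maximal cubes with $\rho_P>\tau$. This bounds $\sum_{\rho_Q>\tau}\lambda_Q$ by the integral of $w$ over $\{\sup_Q\rho_Q1_Q>\tau\}$. Now integrate in $\tau$.
\end{proof}

\section{Adapted martingales and their norm estimates}\label{s:mart}

Fix bounded functions $f\in L^p(\mu;X)$ and $g\in L^q(\mu;X^*)$. In this section $\omega$ and $\omega'$ are fixed. We describe the constructions for $f$, $\cD$ and $b=b^1$; their primed versions refer to $g$, $\cD'$ and $b^2$.

\subsection*{Stopping cubes}
Define a family $\cS\subset\cD$ recursively. It contains $Q_0$, and with each $S$ it contains the maximal cubes $Q\subset S$ for which $|\av{b_S}_Q|<\delta/2$. Let $F_S$ be what remains of $S$ when these cubes are removed. By \eqref{accretive},
\[
\delta\mu(S)\le\tfrac\delta2\mu(S)+\mu(F_S).
\]
The sets $F_S$ are disjoint, and hence
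\begin{equation}\label{packing}
\sum_{S\in\cS,\,S\subset P}\mu(S)\le\frac2\delta\,\mu(P),\qquad P\in\cD.
\end{equation}
Let $Q^a$ be the smallest cube of $\cS$ containing $Q$, so that $|\av{b_{Q^a}}_Q|\ge\delta/2$. For $P\in\cD$, put $\cS(P)=\{P\}\cup\{S\in\cS:S\subset P\}$. Every $Q\subset P$ satisfies
\begin{equation}\label{group}
Q\subset S\quad\text{and}\quad Q^a=S^a,\qquad\text{where }S=P\cap Q^a\in\cS(P).
\end{equation}

\subsection*{A decomposition of functions}
Define
\[
\beta_Q=\frac{b_{Q^a}}{\av{b_{Q^a}}_Q},\qquad\Phi_Q=\beta_Q\av f_Q,\qquad
\varphi_Q=\Phi_Q-\Phi_{\hat Q}\quad(Q\ne Q_0).
\]
These functions are \emph{not} cut off to $Q$, so the testing conditions apply to them. The adapted martingale and its differences are
\[
f_j=\sum_{Q\in\cD_j}1_Q\Phi_Q,\qquad\Delta_jf=f_j-f_{j-1}=\sum_{Q\in\cD_j}1_Q\varphi_Q.
\]
Since $\int_Qf_j\,d\mu=\int_Qf\,d\mu$ for $Q\in\cD_j$, the function $\Delta_jf$ has mean zero on every cube of $\cD_{j-1}$. The corresponding functions for $g$ are denoted by $g_k$ and $\Delta_k'g$.

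By \eqref{packing}, almost every $x$ lies in a smallest cube $S\in\cS$. For large $j$ we then have $f_j(x)=b_S(x)E_jf(x)/E_jb_S(x)$ and $|E_jb_S(x)|\ge\delta/2$. By martingale convergence, $f_j\to f$ almost everywhere. As $\|f_j\|_\infty\lesssim\|f\|_\infty$,
\begin{equation}\label{converge}
f_j\to f\quad\text{in }L^p(\mu;X).
\end{equation}

\subsection*{Norm estimates}
The main result of this section is the following.

\begin{prop}\label{p:diff}
We can write $\varphi_Q=a^1_Qc^1_Q+a_Q^2c_Q^2$, where each $a_Q^\nu$ is a linear combination of $b_{Q^a}$ and $b_{\hat Q^a}$ with coefficients of modulus $\lesssim1$, and the vectors $c_Q^\nu\in X$ satisfy
\[
\Rad{\sum_{Q\in\cD_j}1_Qc_Q^\nu}_p\lesssim\|f\|_p,\qquad\nu=1,2.
\]
In particular, $\rad{\Delta_jf}_p\lesssim\|f\|_p$.
\end{prop}

We state the two lemmas behind it in a form that will also cover the paraproduct. For $W\in\{\C,Y,Z\}$ and $h\in L^\infty(\mu;W)$, put
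\[
\sigma_Q(h)=\begin{cases}1,&Q\in\cS,\\
\|\av{hb_{Q^a}}_Q-\av{hb_{Q^a}}_{\hat Q}\|_W,&Q\notin\cS.\end{cases}
\]

\begin{lem}\label{l:sigma}
If $\|h\|_{L^\infty(\mu;W)}\lesssim1$, then $(\sigma_Q(h))_{Q\in\cD}$ is a Carleson sequence.
\end{lem}

\begin{proof}
In the sum over $Q\subset P$, the cubes of $\cS(P)$ contribute $\lesssim\mu(P)$ by \eqref{packing}. Group the other cubes according to \eqref{group}. The group of $S$ contributes $\lesssim\mu(S)$, by \eqref{cotype2} applied to $hb_{S^a}$. Sum over $S\in\cS(P)$ using \eqref{packing}.
\end{proof}

For $R\in\cD'$, let $\pi R$ be \emph{the smallest cube of $\cD$ that contains $R$}. If there is none, put $\pi R=Q_0$. In either case $R\subset\pi R$ up to a null set.

\begin{lem}\label{l:embed}
For each $S\in\cS$, let $(\gamma_P^S)_{P\in\cD'}$ be a Carleson sequence on $\cD'$, with a constant independent of $S$. For $P\in\cD'_k$, $k\ge1$, put $\gamma_P=\gamma_P^{S}$ with $S=(\pi\hat P)^a$. Then
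\[
\Rad{\sum_{P\in\cD_k'}\gamma_P1_P\av f_{\pi\hat P}}_p\lesssim\|f\|_p.
\]
\end{lem}

\begin{proof}
Put $\rho_Q=\cR(\{\av f_{Q_1}:Q\subset Q_1\in\cD\})$, so that $\rho_Q1_Q\le M_\cR f$. Fix $x\in\supp\mu$, and let $P$ run over the cubes in the sum that contain $x$. The cubes $\pi\hat P$ also contain $x$, so they are nested. Thus the vectors $\av f_{\pi\hat P}$ with $2^m<\rho_{\pi\hat P}\le2^{m+1}$ have $\cR$-bound at most $2^{m+1}$, and those with $\rho_{\pi\hat P}=0$ vanish. Using $\sqrt u\le1+u$, we get
\begin{align*}
\Big\|\sum_{P\ni x}\eps_P\gamma_P\av f_{\pi\hat P}\Big\|_{L^2(\Omega;X)}
&\le\sum_{\substack{m\in\Z\\2^m<M_\cR f(x)}}2^{m+1}
\Big(\sum_{\substack{P\ni x\\2^m<\rho_{\pi\hat P}\le2^{m+1}}}\gamma_P^2\Big)^{1/2}\\
&\le4M_\cR f(x)+2\sum_{P\ni x}\gamma_P^2\rho_{\pi\hat P}.
\end{align*}
In view of \eqref{rmf}, it remains to estimate the last sum in $L^p(\mu)$. Its integral against $0\le w\in L^q(\mu)$ is
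\[
\sum_{Q\in\cD}\lambda_Q\rho_Q,\qquad\text{where}\quad
\lambda_Q=\sum_{P:\,\pi\hat P=Q}\gamma_P^2\mu(P)\av w_P.
\]
For any $S\in\cD$, Lemma~\ref{l:carleson} on $\cD'$ gives
\[
\sum_{Q\subset S,\,Q^a=S^a}\lambda_Q\le\sum_{P:\,\pi\hat P\subset S}(\gamma_P^{S^a})^2\mu(P)\av w_P\lesssim\int_SM'w\,d\mu.
\]
By \eqref{group}, \eqref{packing} and Lemma~\ref{l:carleson} on $\cD$, every $Q_1\in\cD$ therefore satisfies
\[
\sum_{Q\subset Q_1}\lambda_Q\lesssim\sum_{S\in\cS(Q_1)}\mu(S)\av{M'w}_S\lesssim\int_{Q_1}MM'w\,d\mu.
\]
A third application of that lemma yields
\[
\sum_Q\lambda_Q\rho_Q\lesssim\int M_\cR f\cdot MM'w\,d\mu\lesssim\|f\|_p\|w\|_q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:diff}]
With $\sigma_Q=\sigma_Q(1)$ and $0/0=0$, take
\[
a_Q^1=\beta_Q,\quad c_Q^1=\av f_Q-\av f_{\hat Q},\qquad
a_Q^2=\frac{\beta_Q-\beta_{\hat Q}}{\sigma_Q},\quad c_Q^2=\sigma_Q\av f_{\hat Q}.
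\]
If $Q\in\cS$, then $\sigma_Q=1$. Otherwise $Q^a=\hat Q^a$, and $\beta_Q-\beta_{\hat Q}$ is $b_{Q^a}$ times a number of modulus at most $4\delta^{-2}\sigma_Q$. So the $a_Q^\nu$ have the required form. The bound for $c^1_Q$ is \eqref{umd}. The bound for $c_Q^2$ follows from Lemmas~\ref{l:sigma} and~\ref{l:embed}, applied with $\cD'=\cD$ and $\gamma_P^S=\sigma_P$. The last assertion follows from \eqref{mult}.
\end{proof}

\section{Decomposition of the operator}\label{s:dec}

For every $J\ge1$,
\begin{equation}\label{telescope}
\av{Tf_J,g_J}=\av{Tf_0,g_0}+\sum_{k=1}^J\av{Tf_{k-1},\Delta_k'g}+\sum_{k=1}^J\av{\Delta_kf,T^*g_k}.
\end{equation}
By the symmetry between $T$ and $T^*$, it suffices to study $\sum_k\av{Tf_{k-e},\Delta_k'g}$ for $e\in\{0,1\}$.

Let $\Lambda$ be $T$, an integral operator with a bounded $\cL(X)$-valued kernel, or a difference of such operators. We write
\[
[\Lambda]_j=\sum_{Q\in\cD_j}1_Q\,\Lambda\varphi_Q.
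\]
This is what $\Lambda\Delta_jf$ would be if $\Lambda$ commuted with the indicators $1_Q$. Since $\Lambda\varphi_Q=\sum_\nu(\Lambda a_Q^\nu)c_Q^\nu$, Proposition~\ref{p:diff} and \eqref{mult} show that
\begin{equation}\label{frozen}
\rad{[\Lambda_j]_j}_p\lesssim\eta\|f\|_p\quad\text{if }|\Lambda_jb^1_S|_\cT\le\eta\text{ a.e. for all $j$ and all }S\in\cS.
\end{equation}

Let $V_{j,k}$ be the union of those $R\in\cD'_{k-1}$ that are contained in a cube of $\cD_j$. For $R\in\cD'_{k-1}$, the generation of $\pi R$ is at most $k-1$, and
\[
\Phi_{\pi R}=f_0+\sum_{Q\in\cD\setminus\{Q_0\},\ Q\supset R}\varphi_Q.
\]
Consequently,
\[
Tf_{k-e}-T\Phi_{\pi R}=\sum_{j=1}^{k-e}\big(T\Delta_jf-1_{V_{j,k}}[T]_j\big)\qquad\text{on }R.
\]
Pairing with $\Delta'_kg$ and putting $n=k-j$, we arrive at
\begin{equation}\label{decomposition}
\sum_{k=1}^J\av{Tf_{k-e},\Delta'_kg}=\Pi+\sum_{n=e}^{J-1}I_n,
\end{equation}
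where the \emph{paraproduct} and the \emph{remainders} are
\begin{align*}
\Pi&=\sum_{k=1}^J\sum_{R\in\cD'_{k-1}}\av{T\Phi_{\pi R},1_R\Delta'_kg},\\
I_n&=\sum_{j=1}^{J-n}\big\langle T\Delta_jf-1_{V_{j,j+n}}[T]_j,\ \Delta'_{j+n}g\big\rangle.
\end{align*}

\section{Single-scale and truncation estimates}\label{s:single}

Let $\chi$ equal $1$ on $[0,\frac12]$, vanish on $[1,\infty)$, and be affine in between. For $i\ge0$, let $T_i$ be the integral operator with kernel
\[
K_i(x,y)=\big(\chi(2^i|x-y|)-\chi(2^{i+1}|x-y|)\big)K(x,y),
\]
and let $K_i=0$ and $T_i=0$ for $i<0$. The kernel $K_i$ vanishes unless $2^{-i-2}<|x-y|<2^{-i}$, and $\sum_iK_i(x,y)=K(x,y)$ for distinct $x,y\in\supp\mu$. For all points,
\begin{equation}\label{Ki}
\begin{gathered}
|K_i(x,y)|_\cT\lesssim2^{id},\\
|K_i(x,y)-K_i(x',y')|_\cT\lesssim2^{id}\big(2^i|x-x'|+2^i|y-y'|\big)^\alpha.
\end{gathered}
\end{equation}
To check the second bound, move one variable at a time. Increments larger than $2^{-i-3}$ are covered by the first bound, and smaller ones by \eqref{kernel} and the Lipschitz continuity of $\chi$. We write $T_{\le l}=\sum_{i\le l}T_i$ and $T_{>l}=T-T_{\le l}$.

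\subsection*{A decoupling estimate}
In the next lemma, an integral operator and its kernel are denoted by the same letter.

\begin{lem}\label{l:single}
Let $\eta>0$ and $\theta\in\{\alpha/2,\alpha\}$. For $i\ge0$, let $L_i(x,y)\in\cL(X)$ be measurable kernels that vanish for $|x-y|\ge2^{1-i}$ and satisfy
\[
|L_i(x,y)|_\cT\le\eta2^{id},\qquad|L_i(x,y)-L_i(x,y')|_\cT\le\eta2^{id}(2^i|y-y'|)^\theta.
\]
Then $\rad{L_iu_i}_p\lesssim\eta\rad{u_i}_p$. Moreover, $|L_ib|_\cT\lesssim\eta$ for every scalar function $b$ with $|b|\le1$.
\end{lem}

\begin{proof}
The last claim is immediate from \eqref{growth}. For the first, translate the standard dyadic system by a uniform random vector in $[0,8)^N$, and let $\cH_i$ be its cubes of side $2^{3-i}$. For each $x$ and $i$, the ball $B(x,2^{1-i})$ lies in a single cube of $\cH_i$ with probability $2^{-N}$. Thus $L_i(x,y)$ is $2^N$ times the expectation of its product with the indicator of this event. We may therefore fix the translation and assume that $L_i(x,y)=0$ unless $x$ and $y$ lie in the same cube of $\cH_i$.

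Let $y^{(i)}$ be the centre of the cube of $\cH_i$ containing $y$. Expand $L_i=\sum_{m\ge0}L_{i,m}$, where $L_{i,0}(x,y)=L_i(x,y^{(i)})$ and
\[
L_{i,m}(x,y)=L_i(x,y^{(i+m)})-L_i(x,y^{(i+m-1)}),\qquad m\ge1.
\]
Then $\mu(H)|L_{i,m}|_\cT\lesssim\eta2^{-m\theta}$ for $H\in\cH_i$, and $L_{i,m}(x,\cdot)$ is constant on the cubes of $\cH_{i+m}$. Fix $m$, and let $\tilde u_i$ be the conditional expectation of $u_i$ on $\cH_{i+m}$. With random points $y_H$ as in \eqref{decouple},
\[
L_{i,m}u_i(x)=\E_y\big[\mu(H)L_{i,m}(x,y_H)\,\tilde u_i(y_H)\big],\qquad x\in H\in\cH_i.
\]
Split the indices $i$ into residue classes modulo $m+1$. Within a class, $\tilde u_i$ is constant on the cubes of the next partition $\cH_{i+m+1}$. Hence \eqref{mult}, \eqref{decouple} and Stein's inequality \eqref{umd} give
\[
\rad{L_{i,m}u_i}_p\lesssim(m+1)\,\eta2^{-m\theta}\rad{u_i}_p.
\]
This is summable over $m\ge0$.
\end{proof}

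\subsection*{A Cotlar-type inequality}
The next lemma transfers the testing bound from $T$ to its truncations.

\begin{lem}\label{l:cotlar}
For every cube $S$ and every $l\ge0$, we have $|T_{>l}b_S^1|_\cT\lesssim1$ almost everywhere.
\end{lem}

\begin{proof}
Let $b=b_S^1$. Since $|Tb|_\cT\le B$, it suffices to bound $T_{\le l}b(x)$ for $x\in\supp\mu$. Put
\[
H_m=x+3^m2^{-l}[-1,1)^N,\qquad\theta_m=\mu(H_m)/\ell(H_m)^d\in(0,1].
\]
As the $\theta_m$ are bounded, there is a least $n\ge0$ with $\theta_{n+1}\le2\theta_n$. For $H=H_n$ we then have
\[
\mu(3H)\le2\cdot3^d\mu(H),\qquad\sum_{m=0}^{n+1}\theta_m\le4\theta_n\le4.
\]
For $z\in H$, let $F(z)=\int_{\R^N\setminus3H}K(z,y)b(y)\,d\mu(y)$. The size and smoothness of $K$, together with \eqref{growth}, give
\[
|T_{\le l}b(x)-F(x)|_\cT\lesssim\sum_{m=0}^{n+1}\theta_m\le4,\qquad|F(z)-F(x)|_\cT\lesssim1.
\]
By \eqref{action} and duality,
\[
\int_HF\,b_H^2\,d\mu=\int_H(Tb)\,b_H^2\,d\mu-\int_{3H}b\,(T^*b_H^2)^*\,d\mu.
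\]
The right side has gauge at most $2B\mu(3H)\lesssim\mu(H)$. Replacing $F$ by $F(x)$ on the left causes an error of gauge $\lesssim\mu(H)$. By \eqref{accretive}, $\delta\mu(H)|F(x)|_\cT\lesssim\mu(H)$, and the claim follows.
\end{proof}

\section{The remainders}\label{s:rem}

The following estimate takes the place of the separate treatments of bad, separated, nested and nearby cubes.

\begin{prop}\label{p:rem}
For every $n\ge0$ and every fixed $\omega'$,
\[
\E_\omega|I_n|\lesssim\big(2^{-n\alpha/4}+2^{-n/(2t)}\big)\|f\|_p\|g\|_q.
\]
\end{prop}

\begin{proof}
Normalize $\|f\|_p=\|g\|_q=1$, and abbreviate $V_j=V_{j,j+n}$ and $v_j=\Delta'_{j+n}g$. The functions $v_j$ do not depend on $\omega$, and $\rad{v_j}_q\lesssim1$ by Proposition~\ref{p:diff}.

Put $l=l(j)=j+\lfloor n/2\rfloor$. For $Q\in\cD_j$, the function $\Delta_jf-\varphi_Q$ vanishes on $Q$. So \eqref{action} applies to it almost everywhere on $Q$, and
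\[
T_{>l}\Delta_jf-[T_{>l}]_j=\sum_{i>l}\big(T_i\Delta_jf-[T_i]_j\big),
\]
with finitely many non-zero terms at almost every point. It follows that
\begin{equation}\label{three}
\begin{split}
T\Delta_jf-1_{V_j}[T]_j={}&\sum_{i\le l}\big(T_i\Delta_jf-1_{V_j}[T_i]_j\big)\\
&+\sum_{i>l}\big(T_i\Delta_jf-[T_i]_j\big)+1_{\R^N\setminus V_j}[T_{>l}]_j.
\end{split}
\end{equation}
We pair the three parts with $v_j$ and sum over $j$. In the first two we write $i=j+m$ and sum over $j$ with $m\in\Z$ fixed.

\smallskip
\emph{Coarse scales: $m\le n/2$.} Let $R\in\cD'_{j+n-1}$ have centre $x_R$. On $R$, the function $T_i\Delta_jf-1_{V_j}[T_i]_j$ equals $T_iu$ for a single function $u$. Namely, $u=\Delta_jf-\varphi_Q$ if $R\subset Q\in\cD_j$, and $u=\Delta_jf$ if there is no such $Q$. Since $v_j$ has mean zero on $R$, we may subtract the constant $T_iu(x_R)$. This replaces $T_i$ by the operator with kernel
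\[
L_i(x,y)=K_i(x,y)-K_i(x_R,y),\qquad x\in R\in\cD'_{j+n-1}.
\]
Here $2^i|x-x_R|\le2^{m-n}\le1$. Hence $L_i(x,y)=0$ for $|x-y|\ge2^{1-i}$, and \eqref{Ki} gives
\begin{align*}
|L_i(x,y)|_\cT&\lesssim2^{id}2^{(m-n)\alpha},\\
|L_i(x,y)-L_i(x,y')|_\cT&\lesssim2^{id}\min\big(2^{m-n},2^i|y-y'|\big)^\alpha.
\end{align*}
Thus Lemma~\ref{l:single} applies with $\theta=\alpha/2$ and $\eta\lesssim2^{(m-n)\alpha/2}$. By \eqref{pair}, Proposition~\ref{p:diff} and \eqref{frozen}, the contribution of this $m$ is at most a constant times
\[
\rad{L_{j+m}\Delta_jf}_p+\rad{[L_{j+m}]_j}_p\lesssim2^{(m-n)\alpha/2}.
\]
The sum over $m\le n/2$ is $\lesssim2^{-n\alpha/4}$.

\smallskip
\emph{Fine scales: $m>n/2$.} Put $u_j=T_{j+m}\Delta_jf-[T_{j+m}]_j$. By Lemma~\ref{l:single}, Proposition~\ref{p:diff} and \eqref{frozen}, we have $\rad{u_j}_p\lesssim1$, uniformly in $m$ and $\omega$. On $Q\in\cD_j$, the function $u_j=T_{j+m}(\Delta_jf-\varphi_Q)$ vanishes at distance more than $2^{-j-m}$ from $\partial Q$. So $u_j=1_{U_{j,m}}u_j$, and \eqref{pair} and \eqref{layer} give
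\[
\E_\omega\sum_j\int|\av{u_j,v_j}|\,d\mu\lesssim\E_\omega\rad{1_{U_{j,m}}v_j}_q\lesssim2^{-m/t}.
\]
The sum over $m>n/2$ is $\lesssim2^{-n/(2t)}$. This also justifies integrating the series in \eqref{three} term by term.

\smallskip
\emph{The last term.} Lemma~\ref{l:cotlar} and \eqref{frozen} give $\rad{[T_{>l(j)}]_j}_p\lesssim1$, uniformly in $\omega$. Suppose that $x\notin V_j$ lies in $Q\in\cD_j$ and in $R\in\cD'_{j+n-1}$. Then $R\not\subset Q$, so $\dist(x,\partial Q)\le\ell(R)=2^{1-j-n}$; that is, $x\in U_{j,n}$. By \eqref{pair} and \eqref{layer}, the expected absolute value of this contribution is
\[
\lesssim\E_\omega\rad{1_{U_{j,n}}v_j}_q\lesssim2^{-n/t}.\qedhere
\]
\end{proof}

\section{The paraproduct}\label{s:para}

No averaging is needed for the remaining term of \eqref{decomposition}.

\begin{prop}\label{p:para}
We have $|\Pi|\lesssim\|f\|_p\|g\|_q$, uniformly in $\omega$ and $\omega'$.
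\end{prop}

\begin{proof}
For $S\in\cS$ and $P\in\cD'$, put
\[
\gamma_P^S=\sigma'_P(Tb_S^1)+\sigma'_P(1).
\]
By Lemma~\ref{l:sigma} for $\cD'$ and $b^2$, these are Carleson sequences, uniformly in $S$. Define $\gamma_P$ as in Lemma~\ref{l:embed}. In this proof, $a_P^\nu$ and $c_P^\nu\in X^*$ are given by Proposition~\ref{p:diff} for $g$, so that $\Delta'_kg=\sum_\nu a_P^\nu c_P^\nu$ on $P\in\cD'_k$.

Fix $R\in\cD'_{k-1}$, and put $S=(\pi R)^a$ and $h=Tb^1_S$. Then
\[
T\Phi_{\pi R}=\frac{h\,\av f_{\pi R}}{\av{b_S^1}_{\pi R}}.
\]
Since $\Delta'_kg$ has mean zero on $R$, we may subtract from $h$ the constant $\bar h=\av{h\beta_R'}_R$, which satisfies $\|\bar h\|_Y\lesssim1$. Thus
\[
\av{T\Phi_{\pi R},1_R\Delta'_kg}=\sum_{\nu=1}^2\sum_{P:\,\hat P=R}\mu(P)\big\langle A_P^\nu\av f_{\pi R},c_P^\nu\big\rangle,
\quad A_P^\nu=\frac{\av{(h-\bar h)a_P^\nu}_P}{\av{b^1_S}_{\pi R}}.
\]

We claim that $|A_P^\nu|_\cT\le\|A_P^\nu\|_Y\lesssim\gamma_P$. If $P\in\cS'$, this holds because $\gamma_P\ge1$. Otherwise $a_P^\nu$ is a bounded multiple of $b=b^2_{P^a}=b^2_{R^a}$, the stopping ancestors being taken in $\cS'$. The choice of $\bar h$ ensures that $\av{(h-\bar h)b}_R=0$, and hence
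\[
\av{(h-\bar h)b}_P=\big(\av{hb}_P-\av{hb}_R\big)-\bar h\big(\av b_P-\av b_R\big).
\]
The $Y$-norm of the right side is $\lesssim\sigma_P'(h)+\sigma'_P(1)=\gamma_P$, as claimed.

Now \eqref{pair}, \eqref{mult}, Lemma~\ref{l:embed} and Proposition~\ref{p:diff} give
\[
|\Pi|\lesssim\sum_{\nu=1}^2\Rad{\sum_{P\in\cD_k'}\gamma_P1_P\av f_{\pi\hat P}}_p\,
\Rad{\sum_{P\in\cD_k'}1_Pc_P^\nu}_q\lesssim\|f\|_p\|g\|_q.\qedhere
\]
\end{proof}

\section{Synthesis}\label{s:syn}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $f$ and $g$ be bounded. The testing condition for $b^1_{Q_0}$ and H\"older's inequality give
\[
|\av{Tf_0,g_0}|\lesssim\mu(\R^N)\,\|\av f_{\R^N}\|_X\|\av g_{\R^N}\|_{X^*}\le\|f\|_p\|g\|_q.
\]
To the first sum in \eqref{telescope} we apply \eqref{decomposition} with $e=0$, followed by Propositions~\ref{p:rem} and~\ref{p:para}. The second sum is treated in the same way with $e=1$, after exchanging $(T,X,p,f,b^1,Y,\omega)$ and $(T^*,X^*,q,g,b^2,Z,\omega')$. Summing the geometric series in $n$, we obtain
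\[
\E_\omega\E_{\omega'}|\av{Tf_J,g_J}|\lesssim\|f\|_p\|g\|_q,
\]
uniformly in $J$. By \eqref{converge} and the continuity of $T$, we have $\av{Tf_J,g_J}\to\av{Tf,g}$ for each $\omega$ and $\omega'$. Fatou's lemma yields $|\av{Tf,g}|\lesssim\|f\|_p\|g\|_q$, and the theorem follows since bounded functions are dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:scalar}]
By the contraction principle, the operators $\lambda I_X$ with $|\lambda|\le1$ have $\cR$-bound at most $2$. Apply Theorem~\ref{t:main} to $T/2$, with $Y=\C I_X$ and $Z=\C I_{X^*}$.
\end{proof}

\end{document}
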